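\documentclass[a4paper,10pt]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\da}{\widehat D}
\newcommand{\xa}{\widehat X}
\newcommand{\hpi}{\widehat\pi}
\newcommand{\dsan}{\mathrm d_{\mathrm{an}}}
\DeclareMathOperator{\vol}{vol}
\newcommand{\cali}{\mathcal I}
\newcommand{\calm}{\mathcal M}
\newcommand{\cals}{\mathcal S}
\newcommand{\calt}{\mathcal T}
\newcommand{\calx}{\mathcal X}
\newcommand{\caly}{\mathcal Y}
\newcommand{\gota}{\mathfrak a}
\newcommand{\gotb}{\mathfrak b}
\newcommand{\gotp}{\mathfrak p}

\begin{document}

\title[Sets of multiples, boxes and Haar measure]{Sets of multiples in Dedekind domains, boxes and Haar measure}
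\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a ring of $S$-integers. Demangos and Longhi, extending a theorem of Davenport and Erd\H os, showed that the ideals of $D$ divisible by no term of a given sequence have an analytic density, equal to the Haar measure of the corresponding subset of the profinite completion of $D$. We give a short proof. For a finite sequence, the quotient of zeta functions attached to the set of multiples is the volume of a union of boxes, and the boxes grow as $s$ decreases to $1$. The general case follows by exchanging two suprema.

We also deduce the classical statement on logarithmic density, without Tauberian theorems or estimates on primes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
The positive integers divisible by at least one of $a_1,\dots,a_n$ form a periodic set, whose density is computed by inclusion-exclusion. For an infinite sequence $(a_i)$ one would like to let $n$ go to infinity. Besicovitch \cite{bsc} showed that the resulting set of multiples may have no asymptotic density. Davenport and Erd\H os \cite{de1} proved that it always has an analytic and a logarithmic density, and that both are the expected limit.

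Demangos and Longhi \cite{dl} read this as an equality between a density and a Haar measure, and proved it for the ring $D$ of $S$-integers of any global field. Let $Y$ be what is left of the profinite completion $\da$ after removing the closures of a sequence of ideals $(\gota_i)$, and let $\rho$ send an element of $\da$ to the ideal it generates. Then \cite[Theorem 5.17]{dl} asserts
\begin{equation}\label{e:intro}
\dsan(\rho(Y))=\mu(Y)=\rho_*\mu(\rho(Y))\,,
\end{equation}
with no hypothesis on the sequence. This is the first of the results announced in the introduction of \cite{dl}, and we take it as the main theorem of that paper.

\subsection{Our results}

\subsubsection{The Davenport-Erd\H os theorem}
In Theorem \ref{t:de} we prove \eqref{e:intro} for every Dedekind domain with finite quotients whose zeta function converges for $s>1$. The idea can be seen on the multiples of $4$ or $6$. Their Dirichlet series, divided by $\zeta(s)$, is
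$$4^{-s}+6^{-s}-12^{-s}\,.$$
This is the area of the union of the rectangles $[0,4^{-s}]\times[0,1]$ and $[0,2^{-s}]\times[0,3^{-s}]$, so it decreases as $s$ increases. With one coordinate for each prime involved, the same is true of any finite sequence of ideals. The limits $s\to1$ and $n\to\infty$ are then both suprema, and therefore commute.

\subsubsection{Comparison with earlier proofs}
We know of two proofs in the literature. The first is that of \cite{de1}, which is adapted to ideals in \cite{dl}. The plan of proving monotonicity in $s$ for finite sequences comes from there, and our simplification concerns the monotonicity itself, where the work of that proof lies. In \cite[Lemma 5.19]{dl} one differentiates Dirichlet series term by term, expands $\zeta_D'/\zeta_D$ by means of the von Mangoldt function, multiplies two series and proves an inequality between coefficients. Here these steps are replaced by an inclusion of boxes.

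The second proof is that of \cite{de2}, extended to rings of integers of number fields by Huck \cite{huck}. It passes through an auxiliary ``multiplicative density'' and needs Mertens' theorem for the field in question. We use neither.

The boxes have a probabilistic meaning, for which we claim no novelty. Under the zeta distribution the exponents of the primes are independent geometric variables \cite{gol}, and nested boxes express the standard monotone coupling of such variables. Processes joining the zeta distributions for all $s>1$ were constructed by Ehm \cite{ehm} and, in connection with primitive sets, by Alexeev et al.\ \cite{abl}. For $D=\Z$ the monotonicity could be deduced from the ``zeta process'' of \cite{abl}. That route calls for an infinite family of random variables, for the almost sure finiteness of the integer they define and for the Euler product to identify its law. Our argument needs none of these, because inclusion-exclusion identifies the volume with the zeta quotient and with the Haar measure at the same time. Alternating sums over least common multiples are also read as measures of unions of orthants in reliability theory \cite{gw}. We are not aware of an earlier proof of the Davenport-Erd\H os theorem along these lines.

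\subsection{Structure of this paper}
Section \ref{s:prelim} contains the definitions. The proof of \eqref{e:intro} is in \S\ref{sss:proof}, and the logarithmic version is derived from it in \S\ref{ss:log}.

Section \ref{s:crit} is independent of Section \ref{s:de}. For completeness it treats the other general ``density=measure'' statement of \cite{dl}, a criterion extending that of Poonen and Stoll. The original proof of the criterion is already short and we only streamline its topological part. We do not revisit the results of \cite{dl} on prime elements and Eulerian sets. No result of \cite{dl} is used in our proofs.

\section{Notations and some prerequisites}\label{s:prelim}

\subsection{Ideals}
We keep the notation of \cite{dl}. The letter $D$ stands for a Dedekind domain, not a field, in which every non-zero ideal $\gota$ has finite index $\|\gota\|$. The set of non-zero ideals is $\cali(D)$, and $\gotp$ denotes a non-zero prime ideal, with valuation $v_\gotp$. We use unique factorization of ideals and the standard formulae
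\begin{equation}\label{e:ufd}
\|\gota\|=\prod_\gotp\|\gotp\|^{v_\gotp(\gota)}\,,\qquad
v_\gotp(\gota\cap\gotb)=\max\{v_\gotp(\gota),v_\gotp(\gotb)\}\,.
\end{equation}
The set of non-zero ideals divisible by $\gota$ is $\gota\cali(D)$.

\subsection{The ring $\da$}
Let $\mu$ be the Haar probability measure on the compact ring $\da=\varprojlim D/\gota=\prod_\gotp\da_\gotp$. The closure of $\gota\in\cali(D)$ in $\da$ is the kernel of the surjection $\da\to D/\gota$, namely
$$\widehat\gota=\{x\in\da\mid v_\gotp(x)\ge v_\gotp(\gota)\text{ for all }\gotp\}\,.$$
It is an open ideal of index $\|\gota\|$, so that
\begin{equation}\label{e:haar}
\mu(\widehat\gota)=\|\gota\|^{-1}\,.
\end{equation}
It is generated by any $x\in\da$ having the same valuations as $\gota$. In particular $\widehat\gotb\subseteq\widehat\gota$ if and only if $\gota$ divides $\gotb$.

Let $\cals(D)$ be the set of closed ideals of $\da$, and regard $\cali(D)$ as a subset of it through $\gota\mapsto\widehat\gota$. Define $\rho\colon\da\to\cals(D)$ by $\rho(x)=x\da$, and put $\rho_*\mu(\calx):=\mu(\rho^{-1}(\calx))$ whenever $\rho^{-1}(\calx)$ is measurable.

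\subsection{Analytic density}\label{ss:an}
Here and in Section \ref{s:de} we assume
$$\zeta_D(s):=\sum_{\gotb\in\cali(D)}\|\gotb\|^{-s}<\infty\quad\text{ for every real }s>1\,.$$
This is needed to define the density, and it is classical for rings of $S$-integers of global fields \cite[Chapter VII]{wl}. For $s>1$ and $\calx\subseteq\cals(D)$, put
$$\delta(\calx,s):=\frac1{\zeta_D(s)}\sum_{\gotb\in\calx\cap\cali(D)}\|\gotb\|^{-s}\,.$$
Thus $\delta(\,\cdot\,,s)$ is a probability measure carried by $\cali(D)$. The {\em analytic density} of $\calx$ is $\dsan(\calx):=\lim_{s\to1^+}\delta(\calx,s)$, if the limit exists. Multiplication by $\gota$ is a bijection $\cali(D)\to\gota\cali(D)$ which multiplies indices by $\|\gota\|$, whence
\begin{equation}\label{e:zeta}
\delta(\gota\cali(D),s)=\|\gota\|^{-s}\,.
\end{equation}

\section{Boxes and the Davenport-Erd\H os theorem}\label{s:de}

\subsection{Sets of multiples}
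Fix a sequence $(\gota_i)_{i\ge1}$ in $\cali(D)$, repetitions being allowed. Put
$$U_n:=\bigcup_{i\le n}\widehat\gota_i\,,\qquad U:=\bigcup_nU_n\,,\qquad
\calm_n:=\bigcup_{i\le n}\gota_i\cali(D)\,,\qquad\calm:=\bigcup_n\calm_n\,,$$
and let $Y:=\da-U$ and $\caly:=\rho(Y)$. Then
\begin{equation}\label{e:dict}
\rho^{-1}(\caly)=Y\qquad\text{and}\qquad\caly\cap\cali(D)=\cali(D)-\calm\,.
\end{equation}
Indeed $x\in\widehat\gota_i$ is equivalent to $\rho(x)\subseteq\widehat\gota_i$, so membership of $x$ in $Y$ depends only on $\rho(x)$. This is the first equality. For the second, take $\gotb\in\cali(D)$ and a generator $x$ of $\widehat\gotb$. Then $\gotb\in\caly$ if and only if $x\in Y$, that is, if and only if no $\gota_i$ divides $\gotb$.

\subsection{The Davenport-Erd\H os theorem}

\begin{thm}[Davenport-Erd\H os, Demangos-Longhi]\label{t:de}
For every sequence $(\gota_i)$ the set $\caly$ has an analytic density, and
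$$\dsan(\caly)=\mu(Y)=\rho_*\mu(\caly)\,.$$
\end{thm}

\begin{rmk}
Nothing is lost by excluding the zero ideal from the sequence: it divides no element of $\cali(D)$, and its closure $\{0\}$ has measure $0$.
\end{rmk}

\subsubsection{Proof of the theorem}\label{sss:proof}

\begin{lem}\label{l:box}
For every $n$ there is a continuous non-increasing function $V_n$ on $[1,\infty)$ such that $V_n(1)=\mu(U_n)$ and $V_n(s)=\delta(\calm_n,s)$ for all $s>1$.
\end{lem}

\begin{proof}
Let $T$ be a finite non-empty set of primes containing those which divide $\gota_1\cdots\gota_n$. To an ideal $\gota$ with all its prime factors in $T$ attach the box
$$B_s(\gota):=\prod_{\gotp\in T}\big[\,0\,,\,\|\gotp\|^{-s\,v_\gotp(\gota)}\big]\subset\R^T\,,$$
and let $V_n(s)$ be the volume of $B_s(\gota_1)\cup\dots\cup B_s(\gota_n)$. For $t\ge s$ we have $B_t(\gota)\subseteq B_s(\gota)$, so $V_n$ is non-increasing.

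For a non-empty $J\subseteq\{1,\dots,n\}$, let $\gota_J:=\bigcap_{j\in J}\gota_j$. By \eqref{e:ufd},
$$\bigcap_{j\in J}B_s(\gota_j)=B_s(\gota_J)\,,\qquad
\bigcap_{j\in J}\gota_j\cali(D)=\gota_J\cali(D)\,,\qquad
\bigcap_{j\in J}\widehat\gota_j=\widehat{\gota_J}\,,$$
and $\vol B_s(\gota_J)=\|\gota_J\|^{-s}$. Inclusion-exclusion for the volume gives
$$V_n(s)=\sum_{J\neq\emptyset}(-1)^{|J|-1}\,\|\gota_J\|^{-s}\,,$$
a finite sum which is continuous in $s$. By \eqref{e:zeta}, this is also the inclusion-exclusion formula for $\delta(\calm_n,s)$ when $s>1$. By \eqref{e:haar}, it is the one for $\mu(U_n)$ when $s=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:de}]
The sets $\calm_n$ increase to $\calm$ and the sets $U_n$ increase to $U$. Hence $\delta(\calm,s)=\sup_nV_n(s)$ for $s>1$, and $\mu(U)=\sup_nV_n(1)$. In particular $\delta(\calm,s)$ is non-increasing in $s$, and
\begin{equation}\label{e:sup}
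\lim_{s\to1^+}\delta(\calm,s)=\sup_{s>1}\,\sup_nV_n(s)=\sup_n\,\sup_{s>1}V_n(s)=\sup_nV_n(1)=\mu(U)\,.
\end{equation}
Now \eqref{e:dict} gives $\dsan(\caly)=1-\mu(U)=\mu(Y)=\rho_*\mu(\caly)$.
\end{proof}

\subsection{An application: logarithmic density}\label{ss:log}
The classical theorem concerns logarithmic density, which is reached in \cite{de1} through a Tauberian theorem of Hardy and Littlewood. This can be avoided. We split $\calm$ into a main part and a tail, much as in \cite{de2}, and bound the tail by Rankin's trick. For $\calx\subseteq\cali(D)$ put
$$H_\calx(x):=\sum_{\gotb\in\calx,\ \|\gotb\|\le x}\|\gotb\|^{-1}\,,\qquad H:=H_{\cali(D)}\,.$$

\begin{cor}\label{c:log}
Assume $H(x)\sim c\log x$ for some $c>0$. Then $H_\calm(x)/H(x)$ tends to $\mu(U)$ as $x\to\infty$.
\end{cor}

\noindent The hypothesis holds for $\Z$ and for the ring of integers of any number field \cite[\S2]{huck}. So we recover the statements on logarithmic density of \cite{de1}, \cite{de2} and \cite{huck}.

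\begin{proof}
We have $H_{\gota\cali(D)}(x)=\|\gota\|^{-1}H(x/\|\gota\|)\sim\|\gota\|^{-1}H(x)$. By inclusion-exclusion, $H_{\calm_n}(x)/H(x)$ tends to $\mu(U_n)$.

Choose $C$ with $H(t)\le C(1+\log t)$ for all $t\ge1$. For $x>1$ take $s=1+1/\log x$. Then
$$\zeta_D(s)=(s-1)\int_1^\infty H(t)\,t^{-s}\,dt\le C\Big(1+\frac1{s-1}\Big)=C(1+\log x)\,.$$
Since $\|\gotb\|\le x$ implies $\|\gotb\|^{-1}\le e\,\|\gotb\|^{-s}$, we get
$$H_{\calm-\calm_n}(x)\le eC(1+\log x)\big(\delta(\calm,s)-V_n(s)\big)\,.$$
As $x\to\infty$ the last factor tends to $\mu(U)-\mu(U_n)$, by \eqref{e:sup} and Lemma \ref{l:box}. Therefore
$$\mu(U_n)\le\liminf_{x\to\infty}\frac{H_\calm(x)}{H(x)}\le\limsup_{x\to\infty}\frac{H_\calm(x)}{H(x)}\le\mu(U_n)+\frac{eC}{c}\big(\mu(U)-\mu(U_n)\big)\,,$$
and it remains to let $n\to\infty$.
\end{proof}

\section{Measure and density on $D^m$}\label{s:crit}

In this section no hypothesis is made on $\zeta_D$, and $\mu$ is the Haar probability measure on $\da^m$.

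\subsection{Densities}
Let $d^-\le d^+$ be two functions from the subsets of $D^m$ to $[0,1]$, non-decreasing with respect to inclusion. We require $d^+(A)+d^-(D^m-A)=1$ for every $A$ and, for disjoint $A$ and $B$,
$$d^+(A\cup B)\le d^+(A)+d^+(B)\,,\qquad d^-(A\cup B)\ge d^-(A)+d^-(B)\,.$$
These are conditions (Dn2)-(Dn5) of \cite{dl}, so every density in the sense of that paper qualifies. For $A\subseteq\da^m$ one sets $d^\pm(A):=d^\pm(A\cap D^m)$, and writes $d(A)$ when the two values agree.

\subsection{The criterion}
Let $X\subseteq D^m$ have closure $\xa$ in $\da^m$. For $\sigma\in\cals(D)$, let $\hpi_\sigma\colon\da^m\to(\da/\sigma)^m$ be the projection and $X_\sigma$ the inverse image of the closure of $\hpi_\sigma(X)$. By compactness that closure is $\hpi_\sigma(\xa)$, so
$$X_\sigma=\xa+\sigma\da^m\,.$$
A subset of $\cals(D)$ is open if its inverse image under $\rho$ is open. In particular, for $\gota\in\cali(D)$ the set $\{\sigma\mid\sigma\subseteq\widehat\gota\}$ is a neighbourhood of the zero ideal, since its inverse image is $\widehat\gota$.

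\begin{thm}[{\cite[Theorem 4.19]{dl}}]\label{t:crit}
Suppose that $\calt\subseteq\cals(D)$ accumulates at $0$ and that $d(X_\sigma)$ exists and equals $\mu(X_\sigma)$ for all $\sigma\in\calt$. Then $d(X)$ exists and equals $\mu(\xa)$ if and only if $d^+(X_\sigma-X)\to0$ as $\sigma\to0$ in $\calt$.
\end{thm}

\begin{proof}
An open set containing the compact set $\xa$ contains $\xa+\widehat\gota\da^m$ for some $\gota\in\cali(D)$, hence it contains $X_\sigma$ for all $\sigma\subseteq\widehat\gota$. By outer regularity, $\mu(X_\sigma)\to\mu(\xa)$. Since $X\subseteq X_\sigma$, it follows that
\begin{equation}\label{e:upper}
d^-(X)\le d^+(X)\le\mu(\xa)\,.
\end{equation}

The rest is the computation of \cite{dl}. For $\sigma\in\calt$, partition $D^m$ into $X$, $E:=(X_\sigma\cap D^m)-X$ and $Z:=D^m-X_\sigma$. Then $d(Z)=1-\mu(X_\sigma)$ and
$$1-d^-(X)=d^+(E\cup Z)\le d^+(E)+d(Z)\,,\qquad 1-d^+(E)=d^-(X\cup Z)\ge d^-(X)+d(Z)\,.$$
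Together these give $d^+(E)=\mu(X_\sigma)-d^-(X)$, which tends to $\mu(\xa)-d^-(X)$. The limit is $0$ exactly when both inequalities in \eqref{e:upper} are equalities.
\end{proof}

\end{document}
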